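\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\add}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\begin{document}

\title{On a distorted automorphism of the one-sided shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy
\maketitle

\begin{abstract}
Using a hierarchy of counters whose lengths double from one level to the next,
we construct an automorphism $f$ of the one-sided full shift on three letters
which has infinite order, and whose power $f^t$ is a product of
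polylogarithmically many elements of a fixed finite set of automorphisms.
This answers a question of Callard and Salo, who asked whether the automorphism
group of some one-sided subshift contains a distortion element. It was not even
known whether the range of a one-sided automorphism of infinite order can grow
sublinearly. As a consequence we obtain a counterexample to a conjecture of
Olukoya on the core growth of synchronizing transducers.
\end{abstract}

\section{Introduction}

The automorphisms of the full shift $A^\ZZ$ are the reversible one-dimensional
cellular automata. They form a countable group $\Aut(A^\ZZ)$. The automorphisms
of the one-sided shift $A^\NN$ form a subgroup $\Aut(A^\NN)$, made of the
automata in which information travels in a single direction, the same for the
automaton and for its inverse. This subgroup is much more constrained. It has
two elements when $A$ has two letters \cite{He69}. For larger alphabets it is
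infinite, but even its finite subgroups are restricted \cite{BFK90}, whereas
$\Aut(A^\ZZ)$ contains every finite group.

An element $f$ of infinite order in a group is \emph{distorted} if the word
length of $f^t$, with respect to some finite set, is $o(t)$. For an automorphism
of a shift this is a strong form of zero speed. The range of $f^t$ is then
$o(t)$, so perturbations move sublinearly, uniformly over all configurations.

Cyr, Franks, Kra and Petite \cite{CFKP18} asked whether a subshift can have a
distorted automorphism. In the two-sided case, Hochman \cite{Ho11} had built a
subshift with an automorphism whose range grows sublinearly, and Guillon and
Salo \cite{GS17} obtained this behaviour on a full shift by simulating a Turing
machine. Callard and Salo \cite{CS22} then found a distorted element in
$\Aut(A^\ZZ)$, with word length $O(\log^4t)$. The machine behind these last two
results is slow because its head keeps turning back, which a one-sided
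automorphism cannot do. Callard and Salo asked \cite[Question 7.3]{CS22} whether
any one-sided subshift has a distorted automorphism, and noted that even
sublinear growth of the range was unknown there. We answer both questions on
every full shift where Hedlund's theorem leaves room for it.

\begin{thm}\label{main}
Let $A$ be a finite alphabet with at least three letters. There exist a finite
set $S\subset\Aut(A^\NN)$, an element $f$ of infinite order in the group
generated by $S$, and a constant $c$ such that
$$|f^t|_S=O\bigl((\log t)^c\bigr).$$
\end{thm}

Balls in a finitely generated group grow at most exponentially, so $|f^t|_S$ is
never $o(\log t)$. The bound is therefore optimal up to the value of $c$, which
we do not try to make small.

One-sided automorphisms can also be described by strongly synchronizing
transducers. Olukoya \cite{Ol20} conjectured that if such a transducer generates
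an infinite group, then the minimal cores of its powers grow exponentially (the
terms are recalled in Section \ref{secspeed}).

\begin{cor}\label{speed}
The range of $f^t$ is $O((\log t)^c)$. Hence $f$ has zero topological entropy,
and its Lyapunov exponents vanish at every configuration. Moreover $f$ is given
by an invertible, strongly synchronizing transducer which generates an infinite
group, and the minimal core of the $t$-th power of this transducer has at most
$\exp(O((\log t)^c))$ states.
\end{cor}

Our starting point is the counter dynamics of Bressaud and Tisseur \cite{BT07}.
In their automaton, binary counters of unbounded lengths pass overflows to the
right, and a counter of length $n$ holds information back for a time of order
$2^n$. Nothing ever has to turn back. However their automaton is not reversible,
and it is slow only almost surely, because long counters are met only by chance.
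We keep the counters and nest them, so that information which travels far is
forced through long ones.

Let us describe the construction. For $n=n_0,2n_0,4n_0,\dots$ we define an
automaton $f_n$ whose cells consist of a fixed number of registers of $n$ bits.
Each cell carries a counter modulo $2^n$.

$\bullet$ Neighbouring cells cooperate only if their counters agree. During one
turn of the counters, cooperating cells simulate one step of $f_{2n}$. Thus
$f_n^{2^n}$ is conjugate to a copy $\iota_n(f_{2n})$ of $f_{2n}$.

$\bullet$ The map $\iota_n$ is a group homomorphism, and it multiplies word
lengths by at most a constant $C$ that does not depend on $n$. Going up $k$
levels therefore divides time by about $2^{2^kn_0}$ and costs a factor $C^k$.

$\bullet$ Since we work on a full shift, no register can be assumed empty. We
compute with registers whose contents are unknown, and restore them afterwards.
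Where cooperation breaks down, everything to the left is read as zero.

Several of the tools are classical. Hierarchies of automata that simulate one
another come from G\'acs \cite{Ga01}; see also \cite{DRS12,Ho11}. Computing by
commutators with unknown register contents is due to Ben-Or and Cleve
\cite{BC92}, following Barrington \cite{Ba89}. Lemma \ref{embed} is a form of
the marker method \cite{He69,BLR88}. The plan of writing a large power as
``decode, add, encode'' is that of \cite{CS22}. The proofs below do not depend
on results from these papers.

\section{Definitions and notations}

\subsection{One-sided automorphisms}

Let $A$ be a finite alphabet and let $\sigma$ be the shift,
$\sigma(x)_p=x_{p+1}$. The group $\Aut(A^\NN)$ consists of the homeomorphisms of
$A^\NN$ that commute with $\sigma$. Each of them is given by a local rule which
computes the $p$-th letter of the image from $x_p,\dots,x_{p+r}$ \cite{He69}.

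\medskip\noindent{\bf Definition 1 (Causal maps)}
A map $g:A^\ZZ\to A^\ZZ$ is \emph{causal} if there is an $r\ge0$ such that, for
every $p$, the letter $g(x)_p$ depends only on $x_{p-r},\dots,x_p$. The least
such $r$ is the \emph{range} $\ran(g)$.

\medskip
Reversing the local rules identifies $\Aut(A^\NN)$ with the group of bijections
$g$ of $A^\ZZ$ which commute with $\sigma$ and are such that $g$ and $g^{-1}$
are causal. We use this identification throughout, so information moves from
left to right.

\medskip\noindent{\bf Definition 2 (Word length)}
If $g$ lies in the group generated by $S$, then $|g|_S$ is the least number of
elements of $S\cup S^{-1}$ whose product is $g$. Products of maps are applied
from right to left.

\subsection{Restriction to an interval}

For $b\ge1$ let $\CC_b$ be the group of bijections $g$ of $\{0,1\}^\ZZ$ which
commute with $\sigma^b$, fix the zero sequence, and are such that $g$ and
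$g^{-1}$ are causal. Let $J\subset\ZZ$ be an interval, finite or not. For
$g\in\CC_b$ and $x\in\{0,1\}^J$ we define $g_J(x)$ by extending $x$ with zeros,
applying $g$, and restricting the result to $J$.

\begin{lem}\label{restrict}
The map $g\mapsto g_J$ is a homomorphism from $\CC_b$ to the group of
permutations of $\{0,1\}^J$.
\end{lem}

\paragraph{Proof}
Let $\tilde x$ be the extension of $x$ by zeros and let $g,g'\in\CC_b$. Since
$g'$ is causal and fixes the zero sequence, $g'(\tilde x)$ vanishes to the left
of $J$. So it can differ from the extension of $g'_J(x)$ by zeros only to the
right of $J$. As $g$ is causal, $(gg')_J=g_Jg'_J$. The identity restricts to the
identity, so each $g_J$ is a permutation.
\hfill$\Box$

\begin{lem}\label{embed}
If $A$ has at least three letters, then $\CC_b$ embeds in $\Aut(A^\NN)$.
\end{lem}

\paragraph{Proof}
Call three of the letters $0$, $1$ and $\#$. In $x\in A^\ZZ$, say that a
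position $p$ has \emph{rank} $j\in\{1,\dots,b\}$ if $x_{p-j}=\#$ and
$x_{p-j+1},\dots,x_p\in\{0,1\}$. Join a position $p$ of rank $j>1$ to $p-1$.
Join a position $p$ of rank $1$ to $p-2$ if the latter has rank $b$. This divides
the positions that have a rank into maximal chains.

Let $g\in\CC_b$. For each chain, copy its bits in order to an interval $J$, so
that the bits of rank $j$ occupy positions congruent to $j-1$ modulo $b$. Apply
$g_J$ and copy the result back. The choice of $J$ does not matter, because $g$
commutes with $\sigma^b$. All other letters are left unchanged.

The resulting map of $A^\ZZ$ commutes with $\sigma$ and preserves the chains. It
is causal, since the rank of $p$ and its predecessor in the chain are determined
by a bounded window ending at $p$. By Lemma \ref{restrict} we have defined a
homomorphism into $\Aut(A^\NN)$. It is injective, since on a configuration with
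a bi-infinite chain the image of $g$ acts as $g$.
\hfill$\Box$

\medskip
It is therefore enough to find a distorted element in one of the groups $\CC_b$.

\section{Registers and gates}

We use the parameters
$$d=h+5,\qquad e=4d+4,\qquad s=2e+1,\qquad m=s+4,$$
where $h\ge1$ is an integer to be fixed in Section \ref{secinstr}. Until Section
\ref{secf}, $n_0$ is any integer with $2^{n_0}>2m$. The letter $n$ always denotes
a number of the form $2^kn_0$ with $k\ge0$.

\subsection{Gates}

Let $M$ be $m$ or $2m$. We cut a sequence of $\{0,1\}^\ZZ$ into
\emph{registers} of $n$ bits, the register number $p$ occupying the positions
$(p-1)n,\dots,pn-1$. The \emph{kind} of this register is $p$ modulo $M$, taken
in $\{1,\dots,M\}$. Its content is read as an integer in $\{0,\dots,2^n-1\}$,
with the least significant bit on the left.

We write $\oplus$ for bitwise addition modulo $2$ and $\wedge$ for bitwise
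multiplication, and we set $x\setminus y=x\oplus(x\wedge y)$. For a statement
$\mathcal P$, the symbol $[\mathcal P]$ denotes the register $11\dots1$ if
$\mathcal P$ is true and $00\dots0$ otherwise. A \emph{test} is a function of
one of the forms
$$x\mapsto[x>r]\quad(0\le r<2^n),\qquad\qquad
x\mapsto[x\in E]\quad(E\subset\{1,\dots,2^{n_0}-1\}).$$
Every test vanishes at $0$.

A \emph{formula} in the variables $R_1,\dots,R_{2M-1}$ is an expression built
with the operations $\oplus,\wedge,\setminus$ from \emph{leaves} of two forms:
\begin{itemize}
\item $\varphi(R_\delta)$, where $\varphi$ is the identity or a test;
\item $[R_\delta\ne R_{\delta'}]$, where $\delta<\delta'$ and
$\delta'-\delta\ne M$.
\end{itemize}
Its \emph{size} is its number of operations. It is \emph{admissible} if $R_M$
does not occur in it. A formula is evaluated at a register by taking for
$R_\delta$ the content of the register $\delta$ places to the left. Every formula
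vanishes when all its variables do.

\medskip\noindent{\bf Definition 3 (Gates)}
Let $a$ be a kind and $F$ an admissible formula. An \emph{$(n,M)$-gate} modifies
simultaneously all the registers $x$ of kind $a$, in one of two ways:
\begin{itemize}
\item a \emph{sum gate} replaces $x$ by $x\oplus F$;
\item a \emph{reflection gate} with constant $r$ replaces $x$ by $r-x$ modulo
$2^n$ if the value of $F$ is odd, and leaves $x$ unchanged otherwise.
\end{itemize}
The size of the gate is the size of $F$.

\medskip
An admissible formula reads no register of kind $a$, so every gate is an
involution. A gate fixes the zero sequence. It is causal, because each bit of
$r-x$ depends only on the bits of $x$ of equal or lower significance. Hence the
$(n,M)$-gates belong to $\CC_{Mn}$. We denote by $S_n$ the finite set of
$(n,m)$-gates of size at most $d$.

Some gates have to be described before $n_0$ is chosen. We introduce $2h$
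symbols $K_{j,\beta}$, with $1\le j\le h$ and $\beta\in\{0,1\}$. For the moment
they stand for arbitrary subsets of $\{1,\dots,2^{n_0}-1\}$. The \emph{standard
tests} are
$$[x>0],\qquad[x=a]\quad(1\le a\le2m),\qquad[1\le x\le2m],\qquad
[x\in K_{j,\beta}].$$
A gate is \emph{standard} if all its tests are standard and its constant, if it
has one, is $0$ or $-1$. The \emph{description} of a standard gate consists of
its kind, its type, its constant, and its formula written with the above
symbols. A description defines a gate for all values of $n_0$, $n$ and the sets
$K_{j,\beta}$.

\subsection{Cutting registers in two}

The register number $p$ of $2n$ bits consists of the registers $2p-1$ and $2p$
of $n$ bits. We call them its lower and upper halves, and we write
$x=x'+2^nx''$. Both the $(2n,m)$-gates and the $(n,2m)$-gates belong to
$\CC_{2mn}$.

\begin{lem}\label{split}
Every $g\in S_{2n}$ is a product of at most three $(n,2m)$-gates of size at most
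$e$. If $g$ is standard, then these gates are standard and their descriptions
depend only on the description of $g$.
\end{lem}

\paragraph{Proof}
Each half of the value of a test or of a comparison is given by
\begin{align*}
[x\in E]&=[x'\in E]\setminus[x''>0],\\
[x\ne y]&=[x''\ne y'']\oplus\bigl([x'\ne y']\setminus[x''\ne y'']\bigr),\\
[x>r]&=[x''>0]\oplus\bigl([x'>r']\setminus[x''>0]\bigr)&&\text{if }r''=0,\\
[x>r]&=[x''>r'']\oplus
 \bigl(([x'>r']\wedge[x''>r''-1])\setminus[x''>r'']\bigr)&&\text{if }r''>0.
\end{align*}
The first line uses $n\ge n_0$. The formula $F$ of $g$ has at most $d+1$ leaves,
and the three operations act bitwise. So the halves of its value are given by
formulas $F'$ and $F''$ of size at most $d+3(d+1)=4d+3$.

These formulas read only halves of registers that $F$ reads. They are therefore
admissible, and they read neither half of any register modified by $g$. Each
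comparison in them involves two halves of different kinds.

If $g$ is a sum gate, we add $F'$ to the lower halves and $F''$ to the upper
halves. Suppose now that $g$ is a reflection gate with constant $r$. The value
of $F$ is odd exactly when that of $F'$ is. The halves of $r-x$ are
$$r'-x'\qquad\text{and}\qquad
\begin{cases}r''-1-x''&\text{if }x'>r',\\ r''-x''&\text{otherwise,}\end{cases}$$
modulo $2^n$. We first apply two reflection gates to the upper halves, one with
constant $r''-1$ and formula $F'\wedge[x'>r']$, the other with constant $r''$
and formula $F'\setminus[x'>r']$. Then we apply to the lower halves the
reflection gate with constant $r'$ and formula $F'$. When $r'=2^n-1$ we omit the
first gate and use the formula $F'$ in the second.

In these rules a standard test produces only itself and $[x>0]$. The constant
$-1$ produces only the constant $-1$. The constant $0$ produces only the
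constants $0$ and $-1$ and the test $[x>0]$. This proves the last assertion.
\hfill$\Box$

\section{The simulation map}

\subsection{Cells, runs and instructions}\label{secinstr}

We group the registers of $n$ bits into \emph{cells} of $m$ registers. The cell
$i$ consists of the registers $im+1,\dots,im+m$, which we call, in this order,
$$u,\quad v,\quad w,\quad y^1,\ \dots,\ y^s,\quad z.$$
The register $u$ is the \emph{address}, $v$ and $w$ are two copies of the
\emph{counter}, $y^1,\dots,y^s$ are the \emph{scratch registers}, and $z$ is the
\emph{data register}. A subscript indicates the cell. Addresses are added modulo
$2m$ and represented in $\{1,\dots,2m\}$.

The cell $i$ is \emph{active} if $1\le u_i\le2m$ and $v_i=w_i$. It is
\emph{linked} to the cell $i-1$ if both are active, $u_i=u_{i-1}+1$ and
$v_i=w_{i-1}$. A \emph{run} is a maximal interval of active cells in which
consecutive cells are linked. It may be finite or infinite. All the counters of
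a run have the same value, called the counter of the run. The formulas
\begin{align*}
\act_a&=[u_i=a]\setminus[v_i\ne w_i],\\
\link_a&=\Bigl(\act_a\wedge
 \bigl([u_{i-1}=a-1]\setminus[v_{i-1}\ne w_{i-1}]\bigr)\Bigr)
 \setminus[v_i\ne w_{i-1}]
\end{align*}
have sizes $1$ and $4$. The first says that the cell $i$ is active with address
$a$. The second says that it is moreover linked to the cell $i-1$.

\medskip\noindent{\bf Definition 4 (Instructions)}
An \emph{instruction} is one of the following $(n,m)$-gates, where
$1\le a\le2m$.
\begin{itemize}
\item[(I1)] $y_i\leftarrow y_i\oplus(\link_a\wedge\varphi(x_{i-1}))$. Here $y$
is a scratch register, $x$ is $z$ or a scratch register other than $y$, and
$\varphi$ is the identity or a test.
\item[(I2)] $x_i\leftarrow x_i\oplus(\act_a\wedge y_i\wedge\bar y_i)$. Here $x$
is $z$ or a scratch register, and $y,\bar y$ are scratch registers, possibly
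equal, that come before $x$ in the cell.
\item[(I3)] $z_i\leftarrow r-z_i$ if $\act_a\wedge y^s_i$ is odd.
\end{itemize}

Instructions have size at most $5$. They change neither addresses nor counters,
and they do not change inactive cells. They act on each run separately, in a way
that does not depend on the value of its counter.

Standard instructions have at most $2m^3(2m+2h+3)+2m^4+4m$ descriptions. Since
$m=8h+53$, this number is $O(h^4)$. \emph{We now fix $h$ so large that it is at
most $2^h$.}

\subsection{Simulation of gates by instructions}

For $g\in\CC_{2mn}$ we define a permutation $\iota_n(g)$ of $\{0,1\}^\ZZ$ which
changes only the data registers of active cells. For each run, copy its data
registers in order to an interval $J$ made of consecutive registers of $n$ bits,
so that a cell with address $a$ goes to a register of kind $a$ modulo $2m$.
Apply $g_J$ and copy the result back.

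The runs are preserved, so $\iota_n$ is a homomorphism by Lemma \ref{restrict}.
It is injective, since on a bi-infinite run $\iota_n(g)$ acts as $g$.

\begin{pro}\label{simul}
There is a constant $C\ge2$, depending only on $h$, such that for every
$g\in S_{2n}$ the map $\iota_n(g)$ is a product of at most $C$ instructions. If
$g$ is standard, then these instructions are standard and their descriptions
depend only on the description of $g$.
\end{pro}

\paragraph{Proof}
By Lemma \ref{split} it is enough to treat an $(n,2m)$-gate of size at most $e$.

Let $F$ be a formula in $R_1,\dots,R_{4m-1}$, admissible or not. For an active
cell $i$, let $\hat F(i)$ be the value of $F$ at
$$R_\delta=\begin{cases}z_{i-\delta}&\text{if $i-\delta$ is in the run of $i$,}\\
0&\text{otherwise.}\end{cases}$$
If $x$ is a scratch register, let $\add{x,a,F}$ be the involution which replaces
$x_i$ by $x_i\oplus\hat F(i)$ in every active cell $i$ with address $a$. When $F$
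is admissible we define $\add{z,a,F}$ in the same way. The image under $\iota_n$
of the sum gate of kind $a$ with formula $F$ is $\add{z,a,F}$. The image of a
reflection gate reflects $z_i$ in the active cells with address $a$ where
$\hat F(i)$ is odd.

We write these maps as products of instructions in four steps. Each identity
below holds on all configurations. A scratch register may thus be used inside a
subword even if it also occurs outside it.

\medskip\noindent\emph{Step 1: leaves with one variable.}
Let $y$ be a scratch register. The map $\add{y,a,\varphi(R_1)}$ is an instruction
(I1) with $x=z$, because $\varphi(0)=0$. For $\delta>1$ choose a scratch register
$\bar y\ne y$. Let $P$ be the instruction
$y_i\leftarrow y_i\oplus(\link_a\wedge\bar y_{i-1})$, and let
$Q=\add{\bar y,a-1,\varphi(R_{\delta-1})}$. The product $(PQ)^2$ restores
$\bar y$. It adds the register $\bar y_{i-1}$ to $y_i$ twice, once with and once
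without the change made by $Q$, and does so only when the cell $i$ is linked to
$i-1$. Using $\varphi(0)=0$ again, we get
$$\add{y,a,\varphi(R_\delta)}=(PQ)^2.$$
By induction on $\delta$, all these maps are products of instructions.

\medskip\noindent\emph{Step 2: acting on the data.}
Let $F$ be admissible and let $Q=\add{y^s,a,F}$. Then $\hat F$, evaluated at the
cells with address $a$, does not depend on the data registers of such cells. If
$P$ is the instruction $z_i\leftarrow z_i\oplus(\act_a\wedge y^s_i\wedge y^s_i)$,
it follows that
$$\add{z,a,F}=(PQ)^2.$$
If instead $P$ is the instruction (I3), then $(PQ)^2$ applies the involution
$z_i\mapsto r-z_i$ exactly once where $\hat F(i)$ is odd, and zero or two times
where it is even. So $(PQ)^2$ is the image of the reflection gate.

\medskip\noindent\emph{Step 3: comparisons.}
Let $\delta<\delta'$ with $\delta'-\delta\ne2m$. The formula $R_{\delta'-\delta}$
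is admissible, so $Q=\add{z,a-\delta,R_{\delta'-\delta}}$ is a product of
instructions by Steps 1 and 2. We claim that, for every scratch register $y$,
$$\add{y,a,[R_\delta\ne R_{\delta'}]}=Q\,\add{y,a,[R_\delta>0]}\,Q.$$
Let $i$ be active with address $a$. If $i-\delta$ is in the run of $i$, then
after the first application of $Q$ the register $z_{i-\delta}$ contains the
initial value of $R_\delta\oplus R_{\delta'}$. Otherwise both variables are $0$,
and both sides leave $y_i$ unchanged. The second application of $Q$ restores the
data. This proves the claim.

\medskip\noindent\emph{Step 4: operations.}
We show by induction on $k$ that $\add{y^j,a,F}$ is a product of instructions
whenever $F$ has size at most $k$ and $2k+1\le j\le s$. Steps 1 and 3 give the
case $k=0$. Let $F$ and $G$ have size less than $k$, and put
$$Q_1=\add{y^{j-1},a,F},\qquad Q_2=\add{y^{j-2},a,G}.$$
The induction hypothesis applies to these two maps. Let $P$ be the instruction
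$y^j_i\leftarrow y^j_i\oplus(\act_a\wedge y^{j-1}_i\wedge y^{j-2}_i)$. The
product $(PQ_1PQ_2)^2$ restores $y^{j-1}$ and $y^{j-2}$. If their contents in the
cell $i$ are $\xi$ and $\eta$, it adds to $y^j_i$ the value
$$\bigl(\xi\wedge(\eta\oplus\hat G)\bigr)\oplus
\bigl((\xi\oplus\hat F)\wedge(\eta\oplus\hat G)\bigr)\oplus
\bigl((\xi\oplus\hat F)\wedge\eta\bigr)\oplus(\xi\wedge\eta)
=\hat F\wedge\hat G.$$
Therefore
\begin{align*}
\add{y^j,a,F\wedge G}&=(PQ_1PQ_2)^2,\\
\add{y^j,a,F\oplus G}&=\add{y^j,a,F}\,\add{y^j,a,G},\\
\add{y^j,a,F\setminus G}&=\add{y^j,a,F}\,\add{y^j,a,F\wedge G},
\end{align*}
which completes the induction.

\medskip
Since $s=2e+1$, Step 4 applies to $\add{y^s,a,F}$ for every $F$ of size at most
$e$. Step 2 then gives the image of every $(n,2m)$-gate of size at most $e$. The
length of the word obtained is bounded in terms of $e$ and $m$ alone.

In Step 1 we may always take for $\bar y$ the first scratch register other than
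$y$. The word is then produced by substitutions which do not look at $n$, nor at
the meaning of the tests and of the constant. These are merely copied into
instructions (I1) and (I3), and the only other tests that occur are $[x>0]$ and
the address tests. This proves the last assertion.
\hfill$\Box$

\medskip
As instructions belong to $S_n$, we obtain, for every $g$ in the group generated
by $S_{2n}$,
\begin{equation}\label{lipschitz}
|\iota_n(g)|_{S_n}\le C\,|g|_{S_{2n}}.
\end{equation}

\section{The automorphism and its counters}\label{secf}

\subsection{Definition}

Let $\rho_r$ be the map which adds $r$ modulo $2^n$ to both $v_i$ and $w_i$ in
every cell with $1\le u_i\le2m$. It preserves the runs. Since
$x+r=-(-r-x)$, it is a product of four reflection gates with formula
$[1\le u_i\le2m]$ and constants $-r$ and $0$. For $r=1$ these gates are standard.

By the choice of $h$, we can give the descriptions $P$ of standard instructions
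distinct codes $(P_1,\dots,P_h)\in\{0,1\}^h$. Let $\tilde P$ be the gate obtained
from $P$ by replacing its formula $F$ by
$$F\wedge[v_i\in K_{1,P_1}]\wedge\dots\wedge[v_i\in K_{h,P_h}].$$
It is a standard gate of size at most $h+5=d$. We fix an order on the
descriptions and set
$$f_n=\rho_1\prod_P\tilde P.$$

Thus $f_n$ is a product of standard gates of $S_n$, whose descriptions do not
depend on $n$. By Proposition \ref{simul}, there is a sequence
$\omega_1,\dots,\omega_\ell$ of descriptions of standard instructions such that
\begin{equation}\label{program}
\iota_n(f_{2n})=\omega_\ell\cdots\omega_2\,\omega_1.
\end{equation}
This sequence depends neither on $n_0$, nor on $n$, nor on the sets
$K_{j,\beta}$. \emph{We now fix $n_0$ with $2^{n_0}>\max(\ell,2m)$, and we set}
$$K_{j,\beta}=\{k\in\{1,\dots,\ell\}:
\text{ the $j$-th digit of the code of $\omega_k$ is $\beta$}\}.$$

On a run with counter $k$, the gate $\tilde P$ now acts as $P$ if
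$1\le k\le\ell$ and $P=\omega_k$, and as the identity otherwise. Put
$\omega_k=\mathrm{id}$ for $k=0$ and for $k>\ell$. Then $f_n$ has the following
description: \emph{on a run with counter $k$, it applies $\omega_k$ and then adds
$1$ to the counter.} On inactive cells it acts as $\rho_1$.

\begin{remark}
The definition is not circular. Identity (\ref{program}) holds whatever the sets
$K_{j,\beta}$ are, so we are free to store its right-hand side in these sets
afterwards. The only constraint is that an instruction must be selected by $h$
tests, while the number of instructions grows with $h$. It can be met because
that growth is polynomial.
\end{remark}

\subsection{Powers}

\begin{pro}\label{powers}
Let $N=2^n$. There are maps $\Phi$ and $B_0,\dots,B_{N-1}$, each a product of
$\ell$ gates of $S_n$, such that for all $q\ge0$ and $0\le r<N$,
$$f_n^{\,qN+r}=\Phi\,\rho_r\,B_r\;\iota_n(f_{2n}^{\,q})\,\Phi^{-1}.$$
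They do not change addresses or counters, and $B_0$ is the identity.
\end{pro}

\paragraph{Proof}
For $0\le p<N$, let $\omega_k^{(p)}$ be the gate obtained from $\omega_k$ by
replacing its formula $F$ by $F\wedge[v_i>p]$. It has size at most $6\le d$. It
acts as $\omega_k$ on the runs whose counter exceeds $p$, and as the identity
elsewhere. Set
$$\Phi=\omega_\ell^{(\ell)}\cdots\omega_2^{(2)}\omega_1^{(1)},\qquad
B_r=\omega_\ell^{(N-1-r)}\cdots\omega_1^{(N-1-r)}.$$

On inactive cells, both sides of the claimed identity act as $\rho_r$. Consider a
run. Write its state as $(k,\pi)$, where $k$ is the counter and $\pi$ is the
content of the scratch and data registers. Let $W$ denote the action of
$\iota_n(f_{2n})=\omega_\ell\cdots\omega_1$ on $\pi$. We have
$$\Phi(k,\pi)=(k,\omega_{k-1}\cdots\omega_1\pi),\qquad
f_n(k,\pi)=(k+1\bmod N,\ \omega_k\pi),$$
where an empty product is the identity. Since $\ell\le N-1$, it follows that
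$$\Phi^{-1}f_n\Phi\,(k,\pi)=\begin{cases}(k+1,\pi)&\text{if }k<N-1,\\
(0,W\pi)&\text{if }k=N-1.\end{cases}$$
So $W$ is applied once at each overflow of the counter. In $qN+r$ steps there are
$q+1$ overflows if $k>N-1-r$, and $q$ overflows otherwise. On the other hand,
$\iota_n(f_{2n}^{\,q})$ acts on $\pi$ as $W^q$, because $\iota_n$ is a
homomorphism, and $B_r$ applies $W$ exactly when $k>N-1-r$. This proves the
identity.
\hfill$\Box$

\section{Distortion and zero speed}\label{secspeed}

\begin{pro}\label{infinite}
Each $f_n$ has infinite order.
\end{pro}

\paragraph{Proof}
Suppose not. Among all pairs $(n,t)$ with $t\ge1$ and $f_n^t=\mathrm{id}$, choose
one with $t$ minimal. The counter of an active cell increases by $1$ at each
step, so $t=2^nq$ for some integer $q\ge1$. Proposition \ref{powers} with $r=0$
gives $\iota_n(f_{2n}^{\,q})=\mathrm{id}$. Since $\iota_n$ is injective,
$f_{2n}^{\,q}=\mathrm{id}$. This contradicts the minimality of $t$.
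\hfill$\Box$

\begin{pro}\label{length}
For all $t\ge1$ we have
$$|f_{n_0}^t|_{S_{n_0}}\le(3\ell+4)\,C\,(1+\log_2t)^{\log_2C}.$$
\end{pro}

\paragraph{Proof}
Write $L_n(t)=|f_n^t|_{S_n}$, so that $L_n(0)=0$. Proposition \ref{powers} and
inequality (\ref{lipschitz}) give
$$L_n(t)\le3\ell+4+C\,L_{2n}\bigl(\lfloor t/2^n\rfloor\bigr).$$
Apply this inequality $k$ times, starting from $n=n_0$. The argument becomes the
integer part of $t/2^{(2^k-1)n_0}$, which is $0$ as soon as $2^k>1+\log_2t$. The
least such $k$ is at most $1+\log_2(1+\log_2t)$. For this $k$,
$$L_{n_0}(t)\le(3\ell+4)(1+C+\dots+C^{k-1})\le(3\ell+4)\,C^k,$$
and the bound follows.
\hfill$\Box$

\paragraph{Proof of Theorem \ref{main}}
The finite set $S_{n_0}$ and the map $f_{n_0}$ lie in $\CC_{mn_0}$. Let $S$ and
$f$ be their images under the embedding of Lemma \ref{embed}. Propositions
\ref{infinite} and \ref{length} give the theorem with $c=\log_2C$.
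\hfill$\Box$

\medskip
A transducer that writes one letter for each letter it reads is \emph{strongly
synchronizing} if, for some $r$, the state reached after reading $r$ letters
depends only on these letters. The states reached in this way form its
\emph{core}. The \emph{minimal core} is obtained by identifying the states of the
core that define the same map on words. The $t$-th power of a transducer consists
of $t$ copies of it connected in series.

\paragraph{Proof of Corollary \ref{speed}}
The range is subadditive, so
$$r_t:=\max_{0\le k\le t}\ran(f^k)=O\bigl((\log t)^c\bigr).$$
The contents of a window of $j$ sites at the times $0,\dots,t$ are determined by
$j+r_t$ letters of the initial configuration. Hence the topological entropy is
zero. During $t$ steps a perturbation moves at most $r_t$ sites to the right, and
it never moves to the left. Hence the Lyapunov exponents, as defined in
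\cite{BT07}, vanish everywhere.

Let $r=\ran(f)$. Consider the transducer whose state is the word formed by the
last $r$ letters read, and which writes the value of the local rule of $f$. It is
strongly synchronizing. It is invertible, since $f^{-1}$ is causal.

Its state $\#^r$ acts as $f$ does on the configurations equal to $\#$ on the
negative half-line, a set which $f$ preserves. If a power $f^t$ with $t\ge1$ were
the identity on this set, then it would be the identity everywhere, because every
word occurs in such a configuration. So this state has infinite order.

Finally, each state of the core of the $t$-th power is reached by reading
arbitrarily long words. After a sufficiently long word, the $t$-th power writes
the values of the local rule of $f^t$. The map defined by the state therefore
depends only on the last $r_t$ letters of that word, and the minimal core has at
most $|A|^{r_t}$ states.
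\hfill$\Box$

\begin{remark}
Since $\Aut(A^\NN)$ is a subgroup of $\Aut(A^\ZZ)$, Theorem \ref{main} also gives
a new proof that a two-sided full shift has a polylogarithmically distorted
automorphism. Our exponent is much worse than the exponent $4$ of \cite{CS22}.
\end{remark}

\section{Questions}

We close with three questions left open by this construction. The exponent $c$
is large because each doubling of the counters costs a large constant factor in
space and in word length.

\begin{question}
Does $\Aut(A^\NN)$ contain an element $f$ of infinite order with
$|f^t|_S=O(\log t)$ for some finite set $S$?
\end{question}

No information crosses the word $\#\#$ in our example, so $f$ is not sensitive,
unlike the automaton of \cite{BT07}.

\begin{question}
Can a distorted element of $\Aut(A^\NN)$ be sensitive?
\end{question}

Theorem \ref{main} shows that the range of $f^t$ need not grow linearly. A linear
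lower bound could have been used to limit the roots of $f$, a problem discussed
in \cite{Ol20}.

\begin{question}
Can an element of infinite order in $\Aut(A^\NN)$ have roots of infinitely many
orders in this group?
\end{question}

\end{document}
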